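# Solovay-type characterizations for forcing-algebras adding a dominating real

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Suslin c.c.c. forcing that adds a dominating real, we show that the sentence "Every $\mathbf\Sigma^1_2$-set is measurable" is equivalent to $\forall a\,(\aleph_1^{\mathbf L[a]}<\aleph_1)$. We also show that the Laver dichotomy for $\mathbf\Pi^1_2$-sets has the strength of an inaccessible, and that the Baire property of all projective sets does not imply their Laver measurability.

## 1 Introduction

A c.c.c. forcing which adds a real comes with a $\sigma$-ideal of null sets and a $\sigma$-algebra of measurable sets. For Cohen and random forcing, Solovay characterized the measurability of all $\mathbf\Sigma^1_2$-sets by transcendence principles over $\mathbf L$, and these are consistent relative to ZFC. Brendle and Löwe [BL99, Theorem 5.11] found that Hechler forcing behaves differently. There, $\mathbf\Sigma^1_2$-measurability is equivalent to

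$$\forall a\in\omega^\omega:\ \aleph_1^{\mathbf L[a]}<\aleph_1,\tag{IR}$$

which makes $\aleph_1$ inaccessible in $\mathbf L$. The same equivalence was later proved for eventually different forcing [BL11], for Laver forcing along an analytic filter [Kh17], and, by Banerjee, Löwe and Wansner, for amoeba forcings (see [Ba24]).

The most general earlier result known to us is due to Golshani, Horowitz and Shelah [GHS], and concerns Suslin c.c.c. forcings which add a *Hechler* real. They prove that the null sets coded in an inner model with the true $\aleph_1$ have non-null union. They deduce that, under $\mathrm{ZF}+\mathrm{DC}_{\omega_1}$, the measurability of all sets yields an inner model with a measurable cardinal.

We show that a *dominating* real is enough. For every Suslin c.c.c. forcing which adds one, $\mathbf\Sigma^1_2$-measurability is equivalent to (IR) (Theorem 4.1). The lower bound holds even for c.c.c. ideals with a $\mathbf\Sigma^1_2$ or $\mathbf\Pi^1_2$ definition (Theorem 3.4). If all sets are measurable, no definability is needed and there is no $\omega_1$-sequence of distinct reals (Theorem 3.5). In particular, the theory considered in [GHS] is inconsistent.

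The main step is to find a perfect family of null sets of which each null set contains only countably many (Theorem 3.2). Łabędzki and Repický [LR95] found such a family for Hechler forcing, and ours is modelled on theirs. In place of the combinatorics of Hechler conditions we use the interval argument by which Mathias [Ma77] and Talagrand [Ta80] showed that regular filters are small.

Brendle and Löwe also asked whether the Laver measurability of all projective sets needs an inaccessible [BL99, Question 8.1]. We do not settle this question, but we prove two results on it.

First, the answer is yes for the dichotomies from which they derive Laver measurability, namely $\ell$-regularity and strong $u$-regularity, and also for Spinas' $u$-regularity. Each of these implies (IR) already for $\mathbf\Pi^1_2$-sets (Theorem 5.1). By [BL99, Proposition 4.2], $\mathbf\Pi^1_2$ cannot be replaced by $\mathbf\Sigma^1_2$. For $u$-regularity, this conclusion was available from [Sp94] and [Ra84] under the additional hypothesis that all $\mathbf\Sigma^1_2$-sets are Lebesgue measurable. Our proof builds on the fact that a Laver or Mathias real, together with an inner model having the true $\aleph_1$, generates a dominating family in the extension (cf. [Br95], [HJ96]).

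Second, Shelah's model for the projective Baire property [Sh84], built over $\mathbf L$, contains a $\Delta^1_3$-set which is not Laver measurable (Theorem 6.1).

Section 2 fixes notation and lists the results we quote. Section 3 deals with arbitrary c.c.c. ideals and section 4 applies this to Suslin forcing. Section 5 treats the dichotomies and section 6 treats Shelah's model; these two can be read independently of sections 3 and 4. Section 7 contains a table and open problems.

## 2 Definitions and notation

For a tree $T\subseteq\omega^{<\omega}$ and $t\in T$, put $\mathrm{succ}_T(t)=\{i:t^\frown i\in T\}$. We say that a set *contains* (*meets*) $T$ if it contains (meets) the set $[T]$ of branches.

A *Laver tree* has a stem such that $\mathrm{succ}_T(t)$ is infinite for every $t$ extending the stem. A set $A$ is *Laver measurable* if every Laver tree has a Laver subtree contained in $A$ or in its complement.

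A tree is *superperfect* if every node extends to a splitting node and every splitting node has infinitely many immediate successors. For a splitting node $s$, let $\mathrm{Next}(s)$ be the set of minimal splitting nodes properly extending $s$. A superperfect tree is *uniform* if, for each splitting node $s$, all members of $\mathrm{Next}(s)$ have the same length $|s|+\ell(s)$. Laver trees are uniform.

**Definition 2.1.** An *ideal* is a proper $\sigma$-ideal $I$ on $\omega^\omega$ generated by Borel sets. Its members are called *null*, and all other sets *positive*.

1. $I$ is *c.c.c.* if every family of pairwise disjoint positive Borel sets is countable.
2. $I$ is *dominating* if there is a Borel function $g:\omega^\omega\to\omega^\omega$ such that $\{x:f\not\le^*g(x)\}\in I$ for every $f\in\omega^\omega$.
3. A set is *$I$-measurable* if it differs from a Borel set by a null set. We write $\Gamma(I)$ if all sets in the pointclass $\Gamma$ are $I$-measurable.

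**Definition 2.2.** A c.c.c. forcing $\mathbb P\subseteq\omega^\omega$ is *Suslin* if its domain, its order and its incompatibility relation $\perp$ are analytic. We consider it together with a name $\dot x$ for a real, usually the generic real. The ideal $I_{\mathbb P}$ is generated by the Borel sets $B$ with $\Vdash\dot x\notin B$, and $\Gamma(\mathbb P)$ stands for $\Gamma(I_{\mathbb P})$. We say that $\mathbb P$ *adds a dominating real* if it forces that $\mathbf V[\dot x]$ contains a real dominating $\omega^\omega\cap\mathbf V$.

The ideal $I_{\mathbb P}$ is c.c.c. Every name for a real in $\mathbf V[\dot x]$ is given by a Borel function of $\dot x$. Hence $I_{\mathbb P}$ is dominating if $\mathbb P$ adds a dominating real. For Hechler forcing, $I_{\mathbb P}$-measurability is the Baire property in the dominating topology.

**Definition 2.3.** A set $A\subseteq\omega^\omega$ is *dominating* if $\forall f\,\exists x\in A\ (f\le^*x)$. It is *strongly dominating* if $\forall f\,\exists x\in A\ \forall^\infty k\ (f(x(k-1))<x(k))$. It is

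1. *$\ell$-regular* if it contains a Laver tree or is not strongly dominating;
2. *$u$-regular* if it contains a uniform tree or is not dominating;
3. *strongly $u$-regular* if it contains a nice set or is not dominating.

Nice sets are defined in [BHS95]. We use only that they are closed and dominating, together with the results below.

**Theorem 2.4.**

1. Analytic sets are $\ell$-regular ([GRSS95, Lemma 2.3] and [BL99, §3]), $u$-regular [Sp94], and strongly $u$-regular [BHS95, Theorem 1.1].
2. In Solovay's model all projective sets are $u$-regular [BHS95].
3. If all projective sets are strongly $u$-regular, then they are all $\ell$-regular [BL99, Proposition 3.7].
4. If $\omega^\omega\cap\mathbf L[b]$ is dominating, there is a $\Delta^1_2(b)$-set such that both it and its complement meet every superperfect tree [BL99, proof of Theorem 6.1].
5. (IR) holds iff every $\mathbf\Pi^1_1$-set without a perfect subset is countable (Solovay, Specker; see [Ka03, §14]).

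## 3 General Results

Throughout this section, $I$ is a dominating c.c.c. ideal with witness $g$. For $x\in\omega^\omega$ define a strictly increasing function $y_x$ by

$$y_x(0)=0,\qquad y_x(n+1)=y_x(n)+g(x)(y_x(n))+1.$$

The map $x\mapsto y_x$ is Borel.

**Lemma 3.1.** If $B$ is a positive Borel set, then $\{y_x:x\in B\}$ contains a Laver tree. Consequently, if $\{x:y_x\in A\}$ is $I$-measurable, then $A$ or its complement contains a Laver tree whose branches are strictly increasing.

**Proof:** Given $f$, choose $x\in B$ with $f\le^*g(x)$. Then $y_x(n+1)>f(y_x(n))$ for almost all $n$. So the analytic set $\{y_x:x\in B\}$ is strongly dominating, and 2.4(1) applies. For the second statement, note that a measurable set or its complement contains a positive Borel set. q.e.d.

For $E\subseteq\omega$ and strictly increasing $z\in\omega^\omega$, put

$$Y(E)=\{x:\mathrm{ran}(y_x)\subseteq^*E\},\qquad E_z=\bigcup_{i\in\omega}\,[z(2i),z(2i+1)),$$

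and let

$$W=\{z:\ z\text{ is strictly increasing and }Y(E_z)\in I\}.$$

Each $Y(E)$ is Borel. If $E\subseteq^*E'$, then $Y(E)\subseteq Y(E')$. If $E\cap E'$ is finite, then $Y(E)\cap Y(E')=\emptyset$.

**Theorem 3.2.** Suppose $\{x:y_x\in W\}$ is $I$-measurable. Then there is a Borel set $X\subseteq2^\omega\times\omega^\omega$ such that

1. every section $X_r$ is null;
2. every positive Borel set meets $X_r$ for all but countably many $r$.

In particular, a null set contains $X_r$ for only countably many $r$.

**Proof:** By 3.1 there is a Laver tree $T$ of strictly increasing sequences with $[T]\subseteq W$ or $[T]\cap W=\emptyset$.

Choose $0=k_0<k_1<\dots$ so that the intervals $J_n=[k_n,k_{n+1})$ have the following property. Whenever $t\in T$ extends the stem and all entries of $t$ are below $k_n$, there are $i<j$ in $J_n$ with $t^\frown i^\frown j\in T$. This is possible because for each $n$ there are only finitely many such $t$. For $Z\subseteq\omega$ write $J(Z)=\bigcup_{n\in Z}J_n$. We claim:

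> If $Z$ is infinite, there are $z,z'\in[T]$ with $E_z\subseteq^*J(Z)$ and $\omega\setminus J(Z)\subseteq^*E_{z'}$.

To see this, take $t\in T$ extending the stem. Run in increasing order through those $n\in Z$ for which $k_n$ exceeds all entries of $t$, and append a pair from $J_n$ for each of them, staying in $T$. If $|t|$ is even, the appended pairs have the form $(z(2i),z(2i+1))$, so the resulting branch $z$ satisfies $E_z\subseteq^*J(Z)$. If $|t|$ is odd, they have the form $(z'(2i+1),z'(2i+2))$, so the resulting branch $z'$ satisfies $\omega\setminus E_{z'}\subseteq^*J(Z)$. This proves the claim.

Identify $2^{<\omega}$ with $\omega$ and put $Z_r=\{r|n:n\in\omega\}$ for $r\in2^\omega$. The sets $J(Z_r)$ are pairwise almost disjoint, so the Borel sets $Y(J(Z_r))$ are pairwise disjoint. If $[T]\cap W=\emptyset$, the claim makes all of them positive, contradicting the c.c.c. Hence $[T]\subseteq W$. By the claim again,

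$$X_r:=Y(\omega\setminus J(Z_r))$$

is null for every $r$. This gives (1), and $X$ is clearly Borel.

For (2), let $B$ be a positive Borel set. By 3.1, there is a Laver tree $S$ contained in $\{y_x:x\in B\}$. For each $t\in S$ extending the stem, the infinite set $\mathrm{succ}_S(t)$ is contained in $J(Z_r)$ for at most one $r$. Discard these countably many $r$. For every remaining $r$, the tree $S$ has a branch whose entries after the stem avoid $J(Z_r)$. This branch is $y_x$ for some $x\in B$, and then $x\in B\cap X_r$.

The last statement follows by applying (2) to the complement of a null Borel set. q.e.d.

**Lemma 3.3.** Let $X$ be as in 3.2, let $C\subseteq2^\omega$ have no perfect subset, and put $N=\bigcup_{r\in C}X_r$. Suppose $F:N\to C$ satisfies $x\in X_{F(x)}$ for all $x\in N$. If $N$ and all the sets $N_k=\{x\in N:F(x)(k)=1\}$ are $I$-measurable, then $C$ is countable.

**Proof:** Choose a null Borel set $K$ outside of which $N$ and all the $N_k$ agree with Borel sets. Then $B=N\setminus K$ is Borel and $F|B$ is a Borel function. So $F[B]$ is an analytic subset of $C$, and is therefore countable. Since

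$$N\subseteq K\cup\bigcup_{r\in F[B]}X_r,$$

the set $N$ is null. As $N$ contains $X_r$ for every $r\in C$, Theorem 3.2 shows that $C$ is countable. q.e.d.

**Theorem 3.4.** Suppose $W$ is $\mathbf\Sigma^1_2$ or $\mathbf\Pi^1_2$. (This holds whenever the set of codes of null Borel sets is $\mathbf\Sigma^1_2$ or $\mathbf\Pi^1_2$.) Then $\mathbf\Sigma^1_2(I)$ implies (IR).

**Proof:** The set $\{x:y_x\in W\}$ or its complement is $\mathbf\Sigma^1_2$. So it is measurable, and 3.2 provides $X$.

Let $C\subseteq2^\omega$ be a $\mathbf\Pi^1_1$-set without a perfect subset. By the Novikov–Kondô theorem, the $\mathbf\Pi^1_1$-relation $\{(x,r):r\in C,\ x\in X_r\}$ is uniformized by a function $F$ with $\mathbf\Pi^1_1$ graph. The sets $N$ and $N_k$ of 3.3 are then $\mathbf\Sigma^1_2$, hence measurable. So $C$ is countable, and 2.4(5) yields (IR). q.e.d.

The proofs of 3.1–3.3, including the facts about analytic sets used in them, need only $\mathrm{ZF}+\mathrm{DC}$.

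**Theorem 3.5** ($\mathrm{ZF}+\mathrm{DC}$). If every set of reals is $I$-measurable, there is no $\omega_1$-sequence of distinct reals. In particular, $\mathrm{DC}_{\omega_1}$ fails.

**Proof:** Theorem 3.2 provides $X$. Suppose $C=\{r_\alpha:\alpha<\omega_1\}\subseteq2^\omega$ with the $r_\alpha$ distinct. If $C$ had a perfect subset, the reals could be well-ordered. There would then be a Bernstein set, contradicting the second statement of 3.1.

So $C$ has no perfect subset. For $x\in\bigcup_\alpha X_{r_\alpha}$, let $F(x)=r_\alpha$, where $\alpha$ is least with $x\in X_{r_\alpha}$. By 3.3, $C$ is countable, a contradiction. q.e.d.

## 4 Suslin c.c.c. Forcing

We now obtain our main characterization.

**Theorem 4.1.** Let $\mathbb P$ be a Suslin c.c.c. forcing which adds a dominating real. The following are equivalent:

1. $\mathbf\Sigma^1_2(\mathbb P)$
2. $\forall a\in\omega^\omega$: the union of the $I_{\mathbb P}$-null Borel sets coded in $\mathbf L[a]$ is null
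3. $\forall a\in\omega^\omega:\ \aleph_1^{\mathbf L[a]}<\aleph_1$

Only the direction (1)$\Rightarrow$(3) is new. For it we need the complexity of $W$.

**Lemma 4.2.** For $I=I_{\mathbb P}$, the set $W$ is $\mathbf\Pi^1_1$.

**Proof:** For each $n$, choose a countable maximal antichain $\{p_{n,i}\}_i$ and numbers $v_{n,i}$ such that $p_{n,i}\Vdash y_{\dot x}(n)=v_{n,i}$. The set $Y(E)$ is positive iff, for some $k$, some condition forces $y_{\dot x}(n)\in E$ for all $n\ge k$. This is equivalent to

$$\exists p\in\mathbb P\ \exists k\ \forall n\ge k\ \forall i\ \big(v_{n,i}\in E\ \text{ or }\ p\perp p_{n,i}\big),$$

which is an analytic condition on $E$. q.e.d.

**Proof of 4.1:**

(1)$\Rightarrow$(3): By 4.2 and 3.4.

(3)$\Rightarrow$(2): There are only countably many codes in $\mathbf L[a]$.

(2)$\Rightarrow$(1): This is Solovay's argument [So70]. Let $A$ be $\Sigma^1_2(a)$, where $a$ also codes $\mathbb P$ and $\dot x$. By [JS88], $\mathbb P$ is c.c.c. in $\mathbf L[a]$, and being null is absolute between $\mathbf L[a]$ and $\mathbf V$ for Borel sets coded in $\mathbf L[a]$. So every real outside the union in (2) is generic over $\mathbf L[a]$ for the algebra of Borel sets modulo $I_{\mathbb P}$.

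Let the Borel set $B$ represent, in $\mathbf L[a]$, the Boolean value of "the generic real is in $A$". By Shoenfield absoluteness, $A$ and $B$ agree on the generic reals. Hence $A\triangle B$ is null. q.e.d.

It is enough that *some* condition $p$ forces the existence of a dominating real in $\mathbf V[\dot x]$. Indeed, the forcing below $p$ is Suslin c.c.c. and has a larger ideal, so it inherits (1). The other two directions did not use a dominating real.

**Corollary 4.3.** If $\mathbb P$ is a Suslin c.c.c. forcing which adds a dominating real, then $\mathrm{add}(I_{\mathbb P})=\aleph_1$ and $\mathrm{cof}(I_{\mathbb P})=2^{\aleph_0}$.

**Proof:** Analytic sets are measurable for every c.c.c. ideal (see [Ke95, §29]), so by 4.2 Theorem 3.2 applies. No null set contains uncountably many of the $2^{\aleph_0}$ null sets $X_r$. q.e.d.

Cohen forcing shows that "dominating" cannot be weakened to "unbounded" in 4.1. Laver forcing shows that the analogous statement fails without the c.c.c. [BL99, Theorem 4.1].

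## 5 Dominating Sets

The goal of this section is the following theorem.

**Theorem 5.1.** If (IR) fails, there is a $\mathbf\Pi^1_2$-set which is dominating and strongly dominating but contains no uniform tree. This set is not $\ell$-regular, not $u$-regular, and not strongly $u$-regular.

For $x\in\omega^\omega$ put $x^\flat(k)=\lfloor x(k)/2\rfloor$. Thus $x$ is determined by $x^\flat$ and the parities of its entries.

Let $\prec$ be a well-order of $\omega$ and let $y\in\omega^\omega$. Call an interval $[n,k]$ *$(\prec,y)$-short* if there are $j_n\succ j_{n+1}\succ\dots\succ j_k$ with

$$j_i\le\max\{y(0),\dots,y(i)\}\qquad(n\le i\le k).$$

By König's lemma, for each $n$ there is a least $k\ge n$ such that $[n,k]$ is not short. We denote it by $\tau_{\prec,y}(n)$. The function $\tau_{\prec,y}$ is recursive in $\prec$ and $y$.

**Definition 5.2.** For a real $a$, let $A_a$ be the set of all $x\in\omega^\omega$ such that

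1. $x$ has infinitely many odd entries;
2. for every well-order ${\prec}\in\mathbf L[a]$ of $\omega$, there are infinitely many $n$ such that $x$ is even on all of $[n,\tau_{\prec,x^\flat}(n)]$.

Membership in $\mathbf L[a]$ is $\Sigma^1_2(a)$ and being a well-order is $\Pi^1_1$. Hence $A_a$ is $\Pi^1_2(a)$.

**Proposition 5.3.** For every real $a$, the following are equivalent:

1. $A_a$ contains a Laver tree
2. $A_a$ contains a uniform tree
3. $\aleph_1^{\mathbf L[a]}<\aleph_1$

**Proof:** (1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3): Suppose $\aleph_1^{\mathbf L[a]}=\aleph_1$ and $T$ is uniform with $[T]\subseteq A_a$. For splitting nodes, write $s'\lhd s$ if $s'\in\mathrm{Next}(s)$ and $s'$ is even on $[|s|,|s'|)$. No branch of $T$ is eventually even, so $\lhd$ is well-founded. Let $\mathrm{rk}$ be its rank function, and let $\gamma<\omega_1$ exceed all ranks.

Choose a well-order ${\prec}\in\mathbf L[a]$ of $\omega$ of type $\omega\cdot(\gamma+1)$, and let $e:\omega\cdot(\gamma+1)\to(\omega,\prec)$ be the isomorphism. Let $s_0$ be the first splitting node of $T$. Given $s_m$, choose $s_{m+1}\in\mathrm{Next}(s_m)$ so that

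$$\lfloor s_{m+1}(|s_m|)/2\rfloor\ \ge\ e(\omega\cdot\beta+i)\qquad\text{for all }\beta\in\{\mathrm{rk}(s_m),\gamma\}\text{ and }i\le\ell(s_m).\tag{$*$}$$

This is possible because $s_m$ has infinitely many immediate successors and, by uniformity, $\ell(s_m)$ does not depend on our choice. Put $x=\bigcup_ms_m\in[T]$. We claim:

> If $n\ge|s_0|$ and $x$ is even on $[n,k]$, then $[n,k]$ is $(\prec,x^\flat)$-short.

Let $m_0$ satisfy $|s_{m_0}|\le n<|s_{m_0+1}|$. Put $\beta_{m_0}=\gamma$, and $\beta_m=\mathrm{rk}(s_m)$ for $m>m_0$. For $i\in[n,k]$ with $|s_m|\le i<|s_{m+1}|$, set

$$\delta_i=\omega\cdot\beta_m+(|s_{m+1}|-i).$$

We have $\beta_{m_0+1}<\beta_{m_0}$ by the choice of $\gamma$. If $m>m_0$ and $|s_{m+1}|\le k$, then $s_{m+1}\lhd s_m$, so $\beta_{m+1}<\beta_m$. Therefore $\delta_n>\delta_{n+1}>\dots>\delta_k$. By $(*)$,

$$e(\delta_i)\le x^\flat(|s_m|)\le\max\{x^\flat(0),\dots,x^\flat(i)\}.$$

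So the numbers $j_i=e(\delta_i)$ witness the claim. It follows that $x$ violates 5.2(2), contradicting $[T]\subseteq A_a$.

(3)$\Rightarrow$(1): Enumerate the well-orders of $\omega$ in $\mathbf L[a]$ as $\langle\prec_m:m\in\omega\rangle$. Given $y\in\omega^\omega$, put

$$n_0=0,\qquad k_i=\max_{m\le i}\tau_{\prec_m,y}(n_i),\qquad n_{i+1}=k_i+2.$$

Let $x$ satisfy $x^\flat=y$ and be odd exactly at the places $k_i+1$. Then $x\in A_a$. The parity of $x(k)$ depends only on $y|k$. So, as $y$ varies, these $x$ are the branches of a Laver tree with empty stem. q.e.d.

**Lemma 5.4.** If $\omega^\omega\cap\mathbf L[a,y]$ is not dominating, there is $x\in A_a$ with $x^\flat=y$.

**Proof:** Choose a strictly increasing $u$ which is not dominated by any function in $\mathbf L[a,y]$. Let $x$ satisfy $x^\flat=y$ and be odd exactly on $\mathrm{ran}(u)$.

Suppose 5.2(2) fails for $\prec$, and write $\tau=\tau_{\prec,y}\in\mathbf L[a,y]$. Then $[n,\tau(n)]$ meets $\mathrm{ran}(u)$ for almost all $n$. So there is $i_0$ with $u(i+1)\le\tau(u(i)+1)$ for all $i\ge i_0$. Putting $h(n)=\max_{m\le n}\tau(m+1)$, we get $u(i_0+j)\le h^j(u(i_0))$ for all $j$. This bounds $u$ by a function in $\mathbf L[a,y]$, a contradiction. q.e.d.

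**Proof of 5.1:** Suppose first that $\omega^\omega\cap\mathbf L[b]$ is dominating for some $b$. The set given by 2.4(4) contains no uniform tree. It meets every Laver tree, so it is dominating and strongly dominating.

Otherwise, fix $a$ with $\aleph_1^{\mathbf L[a]}=\aleph_1$. By 5.3, $A_a$ contains no uniform tree. Given a nondecreasing $f$, choose $y\ge f$ with $y(k)>f(2y(k-1)+1)$ for all $k\geq1$. By 5.4 there is $x\in A_a$ with $x^\flat=y$. Then $x\ge f$, and $x(k)>f(x(k-1))$ for all $k\ge1$. So $A_a$ is dominating and strongly dominating.

For the last sentence of the theorem, recall that Laver trees are uniform and that nice sets contain uniform trees by 2.4(1). q.e.d.

**Corollary 5.5.** Let "regular" mean any one of $\ell$-regular, $u$-regular and strongly $u$-regular. The following are equiconsistent over ZFC:

1. There is an inaccessible cardinal
2. Every projective set is regular
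3. Every $\mathbf\Pi^1_2$-set is regular

**Proof:** Clearly (2) implies (3). By 5.1, (3) implies that $\aleph_1$ is inaccessible in $\mathbf L$. In view of 2.4(2) and 2.4(3), it remains to show that $u$-regularity of all projective sets implies their strong $u$-regularity.

Let $A$ be projective and dominating. For $x$ with infinitely many odd entries, let $c(x)\in\omega^\omega$ list the lengths of the (possibly empty) runs of even entries preceding the successive odd entries. Note that $x^\flat$ and $c(x)$ can be prescribed independently. Hence the projective set

$$B=\{x:\ x^\flat\text{ is nondecreasing},\ c(x)\text{ is defined},\ c(x)\in A,\ x^\flat\le^*c(x)\}$$

is dominating, and so it contains a uniform tree $T$.

Given $f$, build $x\in[T]$ by choosing, at each splitting node $s$, a value with $x^\flat(|s|)\ge f(k)$ for all $k<|s|+\ell(s)$. Since $x^\flat$ is nondecreasing, $f\le^*x^\flat\le^*c(x)$. Thus $\{c(x):x\in[T]\}$ is a dominating analytic subset of $A$. By 2.4(1) it contains a nice set. q.e.d.

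## 6 Laver Measurability

Shelah [Sh84, §7] obtains the Baire property for all projective sets by forcing over a model of CH. His forcing is c.c.c. and is the union of an $\omega_1$-chain of *sweet* complete suborders. So every real of the final model lies in a sweet extension of the ground model.

We use only the following part of the definition. A sweet forcing has a dense subset $D$ and equivalence relations $E_n$ on $D$ such that

- each $E_n$ has countably many classes;
- finitely many members of a class have a lower bound in that class;
- if $p_n\,E_n\,p$ for all $n$, then $\{p\}\cup\{p_n:n\in\omega\}$ has a lower bound.

In particular, sweet forcings are c.c.c.

**Theorem 6.1.** Suppose every real lies in a generic extension of $\mathbf L$ by a forcing which is sweet in $\mathbf L$. Then there is a $\Delta^1_3$-set such that both it and its complement meet every Laver tree.

We need a uniform preservation lemma, in the spirit of the results of Baumgartner and Dordal on Hechler forcing [BD85]. Recall that $Y\le_{tt}z$ means that $Y$ is computed from $z$ by a Turing functional which is total on all oracles.

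**Lemma 6.2.** Let $z\in2^\omega$ lie in a sweet extension $\mathbf L[G]$. There is a real $w\in\mathbf L$ with the following property. Whenever $A,H\in\mathbf L$ are subsets of $\omega$, and $Y\le_{tt}z\oplus A$ is infinite with $Y\subseteq^*H$, some infinite $Z\subseteq^*H$ is recursive in $w\oplus A$.

**Proof:** We work in $\mathbf L$. Fix a name $\dot z$ for $z$. For each of the countably many classes $C$ of the relations $E_n$, put

$$K_C=\{\sigma\in2^{<\omega}:\text{no }q\in C\text{ forces }\sigma\not\subseteq\dot z\}.$$

Let $w$ code all the $K_C$.

Suppose $Y=\Phi(z\oplus A)$ with $\Phi$ total, and let $\dot Y$ name $\Phi(\dot z\oplus A)$. By compactness there is a recursive $v$ such that the computation at $j$ reads only the first $v(j)$ bits of $z$. Put

$$Z_C=\{j:\text{no }q\in C\text{ forces }j\notin\dot Y\}.$$

Because $C$ is directed, $j\in Z_C$ iff $\Phi(\sigma\oplus A)$ accepts $j$ for some $\sigma\in K_C$ of length $v(j)$. So $Z_C$ is recursive in $w\oplus A$.

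Choose $m\in\omega$ and $p\in D$ forcing that $\dot Y$ is infinite and $\dot Y\setminus m\subseteq H$. Let $C_n$ be the $E_n$-class of $p$. Since $p\in C_n$, we have $Z_{C_n}\setminus m\subseteq H$. It remains to show that some $Z_{C_n}$ is infinite.

If not, choose $k_0<k_1<\dots$ with $Z_{C_n}\subseteq k_n$. By directedness there are $p_n\in C_n$ forcing $\dot Y\cap[k_n,k_{n+1})=\emptyset$. A common lower bound of $p$ and all the $p_n$ forces that $\dot Y$ is finite, a contradiction. q.e.d.

**Proof of 6.1:** The hypothesis implies $\omega_1^{\mathbf L}=\omega_1$. We define $H_\alpha\subseteq\omega$ for $\alpha<\omega_1$ by recursion in $\mathbf L$. Let $\gamma_\alpha$ be the least limit ordinal above $\omega+\alpha$ such that $H_\beta\in\mathbf L_{\gamma_\alpha}$ for all $\beta<\alpha$. Let $H_\alpha$ be the $<_{\mathbf L}$-least set which splits every infinite subset of $\omega$ in the countable set $\mathbf L_{\gamma_\alpha}$.

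Each $\mathbf L_{\gamma_\alpha}$ is closed under joins and Turing reducibility. Therefore:

> $(\dagger)$ If $Z$ is infinite and recursive in a real of $\mathbf L_{\gamma_\alpha}$, then $Z$ is almost contained neither in $H_\alpha$ nor in $\omega\setminus H_\alpha$.

For $x\in\omega^\omega$ put

$$S(x)=\{\alpha<\omega_1:\mathrm{ran}(x)\text{ is infinite and }\mathrm{ran}(x)\subseteq^*H_\alpha\},$$

$$B=\{x:S(x)\text{ has a largest element, and this element is even}\}.$$

*Every $S(x)$ is countable.* Suppose $\mathrm{ran}(x)$ is infinite, and apply 6.2 to its characteristic function, obtaining $w$. Taking $A=\emptyset$ and $H=H_\alpha$ in 6.2 and using $(\dagger)$, we see that $\alpha\notin S(x)$ as soon as $w\in\mathbf L_{\gamma_\alpha}$.

*The set $B$ is $\Delta^1_3$.* The map $\delta\mapsto\langle H_\alpha:\alpha<\delta\rangle$ is $\Sigma_1$ over the set HC of hereditarily countable sets. Since $S(x)$ is countable, $x\in B$ iff there is $\delta<\omega_1$ such that

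- $\beta\notin S(x)$ for all $\beta\ge\delta$, and
- $S(x)\cap\delta$ has a largest element which is even.

Negating the second clause gives a definition of the complement of $B$. Both definitions are $\Sigma_2$ over HC, that is, $\Sigma^1_3$.

*Both $B$ and its complement meet every Laver tree $T$.* By shrinking $T$, we may assume that each entry after the stem exceeds all earlier entries. Apply 6.2 to the characteristic function $z$ of $T$, obtaining $w$. We prove the following stronger claim:

> If $w\in\mathbf L_{\gamma_\alpha}$, there is $x\in[T]$ with $\max S(x)=\alpha$.

For $t\in T$ extending the stem, $\mathrm{succ}_T(t)$ is infinite and $\le_{tt}z$. By 6.2 and $(\dagger)$, it is not almost contained in $\omega\setminus H_\alpha$. So there is a branch $x$ which, from the stem on, always takes the least available value in $H_\alpha$. Clearly $\alpha\in S(x)$.

Moreover $\mathrm{ran}(x)\le_{tt}z\oplus H_\alpha$. To decide whether $j\in\mathrm{ran}(x)$, follow the construction of $x$, searching at each step only among the numbers which exceed all earlier entries and are at most $j$, and stop when none is found. This procedure halts on every oracle.

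For $\beta>\alpha$ we have $w\oplus H_\alpha\in\mathbf L_{\gamma_\beta}$. So 6.2 and $(\dagger)$ give $\mathrm{ran}(x)\not\subseteq^*H_\beta$. This proves the claim. It applies to all sufficiently large $\alpha<\omega_1$, both even and odd. q.e.d.

**Corollary 6.3.** If ZFC is consistent, then so is ZFC + "every projective set has the Baire property" + "some $\Delta^1_3$-set is not Laver measurable".

**Proof:** Build Shelah's model over $\mathbf L$ and apply 6.1. q.e.d.

The complexity is optimal, because the Baire property of all $\mathbf\Sigma^1_2$-sets implies their Laver measurability [BL99, §8].

## 7 Summary and Questions

The table combines our results with those of [BL99] and [BHS95]. In its first row, $\mathbb P$ is any Suslin c.c.c. forcing which adds a dominating real.

| Property | For all $\mathbf\Sigma^1_2$-sets | For all projective sets |
|---|---|---|
| $I_{\mathbb P}$-measurable | $\forall a:\aleph_1^{\mathbf L[a]}<\aleph_1$ | needs an inaccessible |
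| $\ell$-regular, strongly $u$-regular | $\forall a:\omega^\omega\cap\mathbf L[a]$ is $\le^*$-bounded | equiconsistent with an inaccessible, already for $\mathbf\Pi^1_2$ |
| Laver measurable | $\forall a:\omega^\omega\cap\mathbf L[a]$ is $\le^*$-bounded | strength open; not implied by the projective Baire property |

Eventually different forcing adds no dominating real, and yet its $\mathbf\Sigma^1_2$-measurability is equivalent to (IR) [BL11]. So the hypothesis of Theorem 4.1 is sufficient but not necessary.

**Question 7.1.** For which Suslin c.c.c. forcings $\mathbb P$ does $\mathbf\Sigma^1_2(\mathbb P)$ imply (IR)?

Our proof of 4.1 does not produce a Hechler real. We do not know whether every Suslin c.c.c. forcing which adds a dominating real must add one.

Finally, the question of Brendle and Löwe remains open.

**Question 7.2** [BL99]. Is the Laver measurability of all projective sets consistent relative to ZFC alone?

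By 5.1, a model of this statement in which (IR) fails has a strongly dominating $\mathbf\Pi^1_2$-set containing no Laver tree. By 6.1, its reals cannot all come from sweet extensions of $\mathbf L$.

## References

- [Ba24] R. Banerjee, *Regularity Properties and Inaccessibles*, dissertation, Universität Hamburg, 2024.
- [BD85] J. Baumgartner, P. Dordal, Adjoining dominating functions, *J. Symbolic Logic* 50 (1985).
- [Br95] J. Brendle, Combinatorial properties of classical forcing notions, *Ann. Pure Appl. Logic* 73 (1995).
- [BHS95] J. Brendle, G. Hjorth, O. Spinas, Regularity properties for dominating projective sets, *Ann. Pure Appl. Logic* 72 (1995).
- [BL99] J. Brendle, B. Löwe, Solovay-type characterizations for forcing-algebras, *J. Symbolic Logic* 64 (1999); arXiv:math/9703203.
- [BL11] J. Brendle, B. Löwe, Eventually different functions and inaccessible cardinals, *J. Math. Soc. Japan* 63 (2011).
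- [GRSS95] M. Goldstern, M. Repický, S. Shelah, O. Spinas, On tree ideals, *Proc. Amer. Math. Soc.* 123 (1995).
- [GHS] M. Golshani, H. Horowitz, S. Shelah, On the classification of definable ccc forcing notions, arXiv:1610.07553.
- [HJ96] L. Halbeisen, H. Judah, Mathias absoluteness and the Ramsey property, *J. Symbolic Logic* 61 (1996).
- [JS88] H. Judah (J. Ihoda), S. Shelah, Souslin forcing, *J. Symbolic Logic* 53 (1988).
- [Ka03] A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.
- [Ke95] A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- [Kh17] Y. Khomskii, Filter-Laver measurability, *Topology Appl.* 228 (2017); arXiv:1612.04170.
- [LR95] G. Łabędzki, M. Repický, Hechler reals, *J. Symbolic Logic* 60 (1995).
- [Ma77] A. R. D. Mathias, Happy families, *Ann. Math. Logic* 12 (1977).
- [Ra84] J. Raisonnier, A mathematical proof of S. Shelah's theorem on the measure problem and related results, *Israel J. Math.* 48 (1984).
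- [Sh84] S. Shelah, Can you take Solovay's inaccessible away?, *Israel J. Math.* 48 (1984).
- [So70] R. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, *Ann. of Math.* 92 (1970).
- [Sp94] O. Spinas, Dominating projective sets in the Baire space, *Ann. Pure Appl. Logic* 68 (1994).
- [Ta80] M. Talagrand, Compacts de fonctions mesurables et filtres non mesurables, *Studia Math.* 67 (1980).
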